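# Kepler map in three dimensions and the vanishing of the low frequency ionization threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive mapping equations of motion for the three-dimensional classical hydrogen atom in a linearly polarized monochromatic field of low relative frequency $s_0$. No expansion in the field strength is made, and the errors are bounded. The parabolic actions jump by an amount of order $s_0^{1/2}$ at each zero of the field. The principal action changes by at most $O(s_0^{4/3})$ per period, because all its first order resonant terms cancel. Using the map we prove that an arbitrarily weak field ionizes an open set of orbits if its frequency is low enough. Thus the threshold, which approaches $0.13$ in the one-dimensional model, approaches zero in three dimensions. The shortest ionization time is of the exact order $s_0^{-4/3}$ field periods.

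PACS numbers: 05.45.-a, 32.80.Rm, 45.20.Jj

## 1. INTRODUCTION

Much of the theory of microwave ionization of Rydberg atoms [1] rests on the one-dimensional atom and its Kepler map [2,3]. Kaulakys and Vilutis [4] applied this perturbative map to low relative frequencies $s_0$. They found that ionization becomes adiabatic below $s_0\simeq0.1$. Their limiting relative threshold field, $0.1279$, is close to the static value $F_0^{st}=2^{10}/(3\pi)^4\simeq0.1298$. In one dimension a positive threshold survives for unlimited time, since invariant curves confine the action [5].

For the three-dimensional atom, Banks and Leopold [6] calculated the static critical field of each Stark state. The low frequency theory of Richards [7,8] works with the instantaneous Stark states, averages over the fast motion, and takes ionization to occur when the critical field is exceeded. We use the same representation but do not average.

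With two actions there are no confining curves, and repeated passage through resonances may destroy adiabatic invariance [9,10]. Drifting orbits of the kind discovered by Arnold [11] have been constructed for generic nearly integrable systems (see, e.g., [12]) and for slowly driven systems whose frozen motion is chaotic [13]. These theorems do not cover hydrogen, where the frozen motion is integrable and the perturbation is fixed.

In this paper we treat the exact Hamiltonian, in atomic units,

$$H=\tfrac12\mathbf p^2-\frac1r-fz,\qquad f=F\sin\tau,\quad \tau=\omega t. \tag{1}$$

At $t=0$ the electron lies on a Kepler torus with parabolic actions $I_1,I_2>0$ and $m=|L_z|>0$. Its principal action $n=I_1+I_2+m$ defines $F_0=Fn^4$ and $s_0=\omega n^3$. We call an orbit ionized once its distance $r_\perp$ from the field axis satisfies

$$\dot r_\perp>(2/r_\perp)^{1/2}. \tag{2}$$

Since $\ddot r_\perp\ge-r_\perp^{-2}$ in any field, such an orbit goes to infinity and never returns. We prove the following for all sufficiently small $s_0$.

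**(A)** *If $F$ is below the static critical fields of all tori with the given $n$ and $m$, no orbit is ionized during the first $c\,s_0^{-4/3}$ field periods.*

**(B)** *If $F_0>0$ is below a certain absolute constant, a nonempty open subset of the initial torus is ionized within $C\,s_0^{-4/3}$ periods. The same holds for every $0<F_0<F_0^{st}$, with at most one exceptional value, provided $I_2/n$ and $m/n$ are small enough.*

The second case of (B) concerns the elongated states that the one-dimensional model is meant to describe. Throughout, $c$ and $C$ are positive constants independent of $\omega$. They, and the required smallness of $s_0$, may depend on $F$ and on the initial torus.

## 2. MOTION IN A STATIC FIELD

### 2.1. Actions and angles

Freeze $f$ and put $a=-E$, $\xi=r+z=u^2$, $\eta=r-z=v^2$ and $dt=(\xi+\eta)d\sigma$. The motion separates into two oscillators,

$$\beta_1=\frac{p_u^2}{2}+\frac{m^2}{2\xi}+a\xi-\frac{f\xi^2}{2},\qquad \beta_2=\frac{p_v^2}{2}+\frac{m^2}{2\eta}+a\eta+\frac{f\eta^2}{2},\qquad \beta_1+\beta_2=2. \tag{3}$$

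With $D=d/d\sigma$ their equations of motion are

$$D^2\xi=4\beta_1-8a\xi+6f\xi^2,\qquad D^2\eta=4\beta_2-8a\eta-6f\eta^2. \tag{4}$$

Each oscillator has an action $I_i$, a frequency $\nu_i$ and an angle $\vartheta_i$ counted from the inner turning point. Brackets denote averages over these angles, and a tilde denotes the oscillating part. Let $\Sigma=\langle\xi+\eta\rangle$. The angles $\theta_i=\vartheta_i+\Omega_iD^{-1}(\tilde\xi+\tilde\eta)$ rotate uniformly in $t$, with frequencies $\Omega_i=\partial E/\partial I_i=\nu_i/\Sigma$. We mostly use the actions $I=(n,J)$, where $J=I_1$, and the conjugate angles $\theta=(\lambda,\chi)=(\theta_2,\theta_1-\theta_2)$.

By scaling, $\beta_1=\sqrt a\,b(I_1,g)$ and $\beta_2=\sqrt a\,b(I_2,-g)$, where $g=fa^{-3/2}$. If $\mathcal B$ is the sum of these two values of $b$, then $f=8g/\mathcal B^3$. Averaging (4) gives $\mathcal B-3g\mathcal B_g=2\sqrt a\,\Sigma$, so $df/dg>0$. For $f>0$ the torus exists until the separatrix action $I_s(g)$, which decreases with $g$, falls to $I_1$. This defines the static critical field $F_c(I)$. Reversing the field interchanges the oscillators.

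Let $h$ be $\beta_1$ minus the height of the barrier, and let $\delta=I_s(g)-I_1$. Near a nondegenerate saddle $\delta=|h|(c_1|\ln|h||+c_2)$, with analytic coefficients and $c_1>0$. Hence $\nu_1\asymp1/|\ln\delta|$ and $\delta\asymp F_c-f$. Differentiating $\beta_1+\beta_2=2$ twice gives

$$\frac{\partial^2E}{\partial I\,\partial I}=-\Gamma\,\nabla\delta\otimes\nabla\delta+O(1),\qquad \Gamma\asymp\frac1{\delta\ln^2\delta}. \tag{5}$$

Here $\nabla\delta$ is continuous up to $\delta=0$, where $\partial\delta/\partial I_1=-1$ at fixed $I_2$.

### 2.2. The frequency ratio

The ratio $\rho=\nu_1/\nu_2$ equals $1$ at $f=0$. We show that on every torus

$$\partial\rho/\partial f<0. \tag{6}$$

Take one oscillator with $a=1$. Since $b_g=-\langle\xi^2\rangle/2$, it suffices to prove $\partial_b\langle\xi^2\rangle>0$ at fixed $g$ of either sign.

Averages are contour integrals with weight $d\xi/\sqrt P$, where $P=g\xi^3-2\xi^2+2b\xi-m^2$. Let $e_i$ be the roots of $P$, and put $\Pi_i=\prod_{j\ne i}(e_i-e_j)$ and $y_i=(\langle\xi\rangle-e_i)/\Pi_i$. Then $\sum e_i=2/g$, $\sum y_i=0$ and $\sum e_iy_i=-1$.

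Integrating $d[\sqrt P/(\xi-e_i)]$ gives $\langle(\xi-e_i)^{-1}\rangle=y_i$. Therefore $\partial\langle\xi\rangle/\partial e_i=(1-\Pi_iy_i^2)/2$, a case of Rauch's variational formulas. We also have $\partial_be_i=-2e_i/(g\Pi_i)$ and, from (4), $3g\langle\xi^2\rangle=4\langle\xi\rangle-2b$. Together these give

$$\partial_b\langle\xi^2\rangle=\frac4{3g^2}\sum e_i\left(y_i+\frac g2\right)^2.$$

The vector $(y_i+g/2)$ is nonzero, since its components add up to $3g/2$. For $g>0$ all $e_i$ are positive. For $g<0$ the form $\sum e_ix_i^2$ has signature $(+,+,-)$ and is negative on $(1,1,1)$. Our vector is orthogonal to $(1,1,1)$ in this form, so the sum is again positive. At $g=0$ direct calculation gives $3b/4$. This proves (6), including the limit of zero action.

## 3. MAPPING EQUATIONS OF MOTION

### 3.1. Cancellation of resonant terms

In the instantaneous Stark variables the exact equations are

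$$dI/d\tau=f_\tau A,\qquad d\theta/d\tau=\Omega/\omega+f_\tau B. \tag{7}$$

Here $A$ and $B$ are the derivatives of $I$ and $\theta$ with respect to $f$ at fixed position and momentum. By time reversal, $A$ is even and $B$ is odd in $\theta$.

At fixed position and momentum, $\partial a/\partial f=z$. Differentiating (3), we obtain

$$2\nu_1(\xi+\eta)A_1=S\tilde\xi-\Sigma\widetilde{\xi^2}-M,\qquad 2\nu_2(\xi+\eta)A_2=S\tilde\eta+\Sigma\widetilde{\eta^2}+M, \tag{8}$$

where $S=\langle\xi^2-\eta^2\rangle$ and $M=\tilde\xi\,\widetilde{\eta^2}+\tilde\eta\,\widetilde{\xi^2}$. Only $M$ contains both angles, and by (4) it is a total derivative:

$$6fM=DQ,\qquad Q=\tilde\eta\,D\xi-\tilde\xi\,D\eta.$$

Consequently

$$A_n=\Omega\cdot\partial_\theta G,\qquad fA_J=\Omega\cdot\partial_\theta G_1, \tag{9}$$

where

$$G=\frac{D^{-1}(S\tilde\xi-\Sigma\widetilde{\xi^2})}{2\nu_1}+\frac{D^{-1}(S\tilde\eta+\Sigma\widetilde{\eta^2})}{2\nu_2}+\alpha Q,\qquad \alpha=\frac{\nu_2^{-1}-\nu_1^{-1}}{12f}, \tag{10}$$

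and $2\nu_1G_1=fD^{-1}(S\tilde\xi-\Sigma\widetilde{\xi^2})-Q/6$. There are no small denominators. Both functions are odd in $\theta$ and analytic, also at $f=0$. The corrected actions $N=n-\omega f_\tau G$ and $\hat J=J-\omega f_\tau G_1/f$ therefore obey

$$dN/d\tau=\omega R,\qquad d\hat J/d\tau=\omega R_1/f^2, \tag{11}$$

with analytic odd $R$ and $R_1$. In particular $R=fG-f_\tau^2\,\partial_fG$, with the derivative again taken at fixed position and momentum.

Two resonant terms survive. The first occurs at $f=0$, where $\nu_i=2/n$ and $\xi=n(2I_1+m)-2n\sqrt{I_1(I_1+m)}\cos\vartheta_1$, with a similar formula for $\eta$. By (8), the average of $A_J$ over $\lambda$ is then

$$-n^3\mathcal A\cos\chi,\qquad \mathcal A=[I_1I_2(I_1+m)(I_2+m)]^{1/2}. \tag{12}$$

The second is the Fourier coefficient $G_l$, with respect to $\theta$, at a resonance $l_1\nu_1=-l_2\nu_2=\varpi\neq0$ with $f\ne0$. There $l\cdot\theta=l\cdot\vartheta$, so $\Sigma G_l$ is the coefficient of $e^{il\cdot\vartheta}$ in $(\xi+\eta)G$. Equation (4) gives

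$$6f(\xi^2)_{l_1}=(8a-\varpi^2)\xi_{l_1},\qquad 6f(\eta^2)_{l_2}=-(8a-\varpi^2)\eta_{l_2}.$$

The first two terms of (10) thus contribute $i\alpha\,\xi_{l_1}\eta_{l_2}[6fS-(8a-\varpi^2)\Sigma]/\varpi$. The third contributes $-i\alpha\varpi\Sigma\,\xi_{l_1}\eta_{l_2}$. The averages of (4) give $6fS-8a\Sigma=-8$, whence

$$G_l=-\frac{8i\alpha\,\xi_{l_1}\eta_{l_2}}{\varpi\Sigma}\ne0. \tag{13}$$

Indeed $\alpha\ne0$ by (6). Also $\xi$ and $\eta$ are linear functions of $\mathrm{sn}^2$, none of whose harmonics vanishes.

### 3.2. Integration over a quarter of the field period

Let $I^*,\theta^*$ be the variables at an extremum of the field. We take $I^*$ in a compact set of tori that exist for all $|f|\le F$, and follow the orbit to an adjacent zero of the field.

Equations (11) give $|n-n^*|\le C\omega$, and $|J-J^*|\le C\omega/|f|$ for $|f|\ge\sqrt\omega$. On the remaining interval (7) gives $|J-J^*|\le C\sqrt\omega$. Since $\partial_J\Omega=O(f)$, the phase correction

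$$\psi=\theta-\theta^*-\omega^{-1}\int\Omega(I^*,f)\,d\tau$$

has a bounded derivative.

We use van der Corput's estimates [14]. Let the amplitude $p$ have supremum and total variation at most $1$. Then $|\int p\,e^{i\Theta/\omega}|\le C(\omega/\mu)^{1/2}$ if $|\Theta''|\ge\mu$. The bound is $C\omega/\mu$ if $\Theta'$ is monotone and $|\Theta'|\ge\mu$.

Consider an analytic function $\mathcal R(I,\theta,\tau)$ with zero mean over $\theta$. Along the orbit its $l$-th harmonic has the phase $\omega^{-1}\int l\cdot\Omega(I^*,f)d\tau$, and an amplitude with $C^1$ norm at most $Ce^{-c|l|}$. In the variable $\int\Omega_2d\tau$ we have $\Theta'=l_1\rho+l_2$. If $l_1=0$, the integral is $O(\omega)$. Otherwise (6) gives $|\Theta''|\ge c|f_\tau|$. Cutting out an interval of length $\omega^{1/3}$ at the extremum, we find on every subinterval

$$\int\mathcal R\,d\tau=O(\omega^{1/3}). \tag{14}$$

Hence $N=n^*+O(\omega^{4/3})$ and, after integration by parts, $\hat J=J^*+O(\omega^{4/3}/f^2)$. For $|f|\ge\omega^{1/4}$ it follows that

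$$d\psi/d\tau=f_\tau\left[G\,\partial_n\Omega+G_1\,\partial_J\Omega/f+B\right]+O(\omega^{1/3}/|f|).$$

The bracket is analytic and odd, so (14) applies to it. On the rest of the quarter period $d\psi/d\tau$ is bounded. Thus $\psi=O(\omega^{1/4})$ throughout.

The region $|f|\ge\omega^{1/4}$ changes $J$ by $O(\omega^{3/4})$. In the remaining interval we integrate $f_\tau A_J$ harmonic by harmonic. The harmonics containing $\lambda$ contribute $O(\omega)$: they are nonresonant for $|l|\le c\,\omega^{-1/4}$ and exponentially small otherwise. The harmonics of $\chi$ have a nondegenerate stationary point at the zero, because $E_J=-3nf+O(f^2)$. Replacing their amplitudes by the values at the zero costs $O(\omega^{1/4}\omega^{1/2})$. What remains is the Fresnel integral of (12).

Number the extrema by $j$, with field signs $\epsilon_j$, and let a superscript $0$ refer to the zero preceding the extremum. Define

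$$\Phi^\pm(I)=\int_0^{\pi/2}E(I,\pm F\sin\tau)\,d\tau,\qquad K=n^{5/2}\mathcal A\sqrt{2\pi F/3},\qquad \varphi_j=\chi_j^0-\epsilon_j\pi/4.$$

Joining two quarter periods, each of which supplies half of the jump, we obtain the map

$$\begin{aligned}
\theta^0_{j+1}&=\theta_j+\omega^{-1}\nabla\Phi^{\epsilon_j}(I_j)+O(\omega^{1/4}),\\
J_{j+1}&=J_j-\epsilon_{j+1}K\sqrt\omega\,\cos\varphi_{j+1}+O(\omega^{3/4}),\\
n_{j+1}&=n_j+O(\omega^{4/3}),\\
\theta_{j+1}&=\theta^0_{j+1}+\omega^{-1}\nabla\Phi^{\epsilon_{j+1}}(I_{j+1})+O(\omega^{1/4}).
\end{aligned} \tag{15}$$

The derivation also holds when $X^*=(I^*/\omega,\theta^*)$ has a small imaginary part of size independent of $\omega$. One takes the phases at $\operatorname{Re}I^*$ and absorbs the difference into the amplitudes. The bound on $\psi$ keeps the orbit in the domain of analyticity. By Cauchy's inequality, *the remainders of each quarter period obey the same bounds after differentiation with respect to its own $X^*$.*

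### 3.3. Change of the principal action

The third line of (15) is uniform up to $I_1=0$ and $I_2=0$. Indeed, $G$, $G_1$, $R$ and $R_1$ are analytic in the real and imaginary parts of $\sqrt{I_i}\,e^{i\theta_i}$. In the proof of (14) one then uses the quantities $\sqrt{I_i}\,e^{i\psi_i}$, which have bounded derivatives.

Under the hypothesis of (A), all tori with the given $m$ and with $n$ near its initial value exist for $|f|\le F$. Leaving this range of $n$ takes at least $c\,\omega^{-4/3}$ periods. This proves (A).

For (B) we need two refinements of (14). First, suppose that at the $j$-th extremum $\omega^{-2/3}|l\cdot\Omega|\to\infty$ for every fixed $l\ne0$. Apply the first derivative estimate within a slowly growing multiple of $\omega^{1/3}$ from the extremum, and the second derivative estimate outside. Each harmonic then gives $o(\omega^{1/3})$, and by dominated convergence

$$N^0_{j+1}-N^0_j=o(\omega^{4/3}). \tag{16}$$

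Second, suppose $\epsilon_j=+$ and $l\cdot\Omega(I_j,F)=o(\omega^{2/3})$ for a fixed primitive integer vector $l$. Only the harmonics $kl$ contribute at leading order. At the extremum their phases are cubic by (6), and $R=FG$. Therefore

$$N^0_{j+1}-N^0_j=\omega^{4/3}[\mathcal H(l\cdot\theta_j)+o(1)],\qquad \mathcal H(x)=c(I)\sum_{k\ne0}|k|^{-1/3}G_{kl}e^{ikx}, \tag{17}$$

with $c(I)>0$. The function $\mathcal H$ has zero mean and, by (13), is not identically zero. So it is positive on some interval.

## 4. A ROUTE IN THE PLANE OF ACTIONS

Fix $F$ and $m$. Call a point $I$ *regular* if $I_1,I_2>0$ and both twists $\Phi^\pm_{JJ}$ are nonzero. Call it a *lifting point* if, in addition, $\rho(I,F)$ is rational and

$$\partial_J\rho(I,\pm F)\ne0,\qquad \Lambda=\det\big(\Omega(I,F),\,\partial_J\nabla\Phi^+\big)\ne0. \tag{18}$$

We show that, under the hypotheses of (B), the initial actions are joined to the boundary $F_c(I)=F$ by a route with these properties.

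1. It consists of finitely many segments $n=\text{const}$ and pieces of curves $\rho(I,F)=\text{const}$. The latter consist of lifting points and are followed with increasing $n$.
2. It is regular except for at most one point, which lies inside a segment. There $\Phi^+_{JJ}=0$, while $\Phi^+_{JJJ}\ne0$ and $\Phi^-_{JJ}\ne0$.
3. It ends with a segment that meets the boundary at a point where $I_2>0$, $\partial_JF_c<0$ and $\Phi^-_{JJ}\ne0$.

### 4.1. Weak fields

The quantity $I_1+m/2$ is an integral of $\sqrt P/(4\pi\xi)$ around the origin and the two turning points. Hence $E$ is analytic in the actions, including at $m=0$ and $I_i=0$. With $k=I_1-I_2$, its expansion is [8]

$$E=-\frac1{2n^2}-\frac32nkf-\frac{n^4}{16}(17n^2-3k^2-9m^2)f^2+O(f^3).$$

In the variables $(n,k)$ we find, to leading order,

$$\Phi^\pm_{kk}=\frac{3\pi}{32}n^4F^2,\qquad E_kE_{nk}-E_nE_{kk}=\frac{15}8nF^2,\qquad E_k\Phi^+_{nk}-E_n\Phi^+_{kk}=\Big(\frac94-\frac{3\pi}{32}\Big)nF^2.$$

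Thus, if $Fn^4$ is below an absolute constant, all points with $I_1,I_2>0$ are regular and satisfy (18).

As $n$ grows, $m$ stays fixed. In both cases of (B) the quantity $Fm^4$ is small, so the rest of the route can be obtained by continuity from $m=0$.

### 4.2. The limit $m=0$

Introduce

$$U_i={}_2F_1(\tfrac14,\tfrac34;i;\zeta),\qquad V=4U_1-3U_2={}_2F_1(\tfrac54,\tfrac34;2;\zeta).$$

These functions are positive for $\zeta<1$, and $(\zeta U_2)'=U_1$, $(1-\zeta)U_1'=\frac3{16}U_2$. The action integral gives $b(I,g)=\Psi(gI)/g$, where $\Psi(x)$ is defined by

$$\Psi=\frac\zeta2,\qquad x=\frac{\zeta U_2}{4\sqrt2},\qquad\text{so that}\qquad \Psi'=\frac{2\sqrt2}{U_1},\quad \Psi''=-\frac{3U_2}{(1-\zeta)U_1^3}.$$

The separatrix is at $\zeta=1$, that is, at $x_c=2/(3\pi)$. The energy is determined by

$$a^2[\Psi(x_1)-\Psi(x_2)]=2f,\qquad x_1=gJ,\quad x_2=g(J-n). \tag{19}$$

For $f>0$ the solution continues analytically to the unphysical values $J>n$. Indeed $2\Psi-\frac32x\Psi'$ increases for $x\ge0$, so the $a$-derivative of the left side stays positive. The critical field is

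$$F_cn^4=\frac{8(x_c-x_2)^4}{[\frac12-\Psi(x_2)]^3},\qquad x_2=x_c\frac{J-n}{J}.$$

It equals $F_0^{st}$ at $J=n$ and tends to zero as $J\to\infty$. Its $x_2$-derivative has the sign of

$$3\int_\zeta^1U_1\,d\zeta-4(1-\zeta)U_1=-\frac14\int_\zeta^1V\,d\zeta<0,$$

where $\zeta$ corresponds to $x_2$. Hence $\partial_JF_c<0$.

Increase $J$ at fixed $n$ until $F_c$ falls to $F$. In this limit $\rho(I,F)\to0$. By (5), $\Phi^+_{JJ}\to-\infty$ and $|\Lambda|\to\infty$, because $\int d\tau/(\tau^2\ln^2|\tau|)$ diverges. By analyticity, $\Phi^+_{JJ}$, $\Lambda$ and $\partial_J\rho(I,F)$ have only isolated zeros on each line $n=\text{const}$. Interchanging the oscillators gives the same conclusion for $\partial_J\rho(I,-F)$.

### 4.3. The twists on the edge $I_2=m=0$

Differentiating (19) twice at $J=n$ gives

$$E_{JJ}=\frac{3f}{16}\Big[4(1-q)-\frac{\zeta q\mu^2}{1-\zeta}\Big],\qquad fn^4=\frac{\zeta U_2^4}{16}, \tag{20}$$

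where

$$q=\frac{U_2}V,\qquad \mu=\frac W{\zeta V},\qquad W=\int_0^\zeta V\,d\zeta=16-16(1-\zeta)U_1-12\zeta U_2.$$

As a check, for $n=1$ Eq. (20) expands to $\frac32f^2+\frac94f^3-21f^4+\dots$, in agreement with the Stark series [8]. The identities above imply

$$f\frac d{df}=\zeta q\frac d{d\zeta},\qquad \frac{4\zeta U_2'}{U_2}=\frac1q-1,\qquad \frac{4\zeta V'}V=\frac{3q}{1-\zeta}-3. \tag{21}$$

We also need five values of these elliptic integrals:

| $\zeta$ | $-21/4$ | $-3$ | $-1$ | $1/2$ | $0.96$ |
|---|---|---|---|---|---|
| $U_1$ | 0.690070 | 0.758854 | 0.874510 | 1.133916 | 1.667546 |
| $U_2$ | 0.794502 | 0.849229 | 0.929302 | 1.058652 | 1.171708 |

*Negative field.* Put $s=\zeta/(\zeta-1)$ and $\ell=1-1/q$. Then $E_{JJ}>0$ is equivalent to $\mu<2\sqrt{\ell/s}$. By (21),

$$4s(1-s)\,d\ell/ds=3s-4\ell+\ell^2,$$

so the series $\ell=\frac38s+\dots$ has positive coefficients. Thus $\ell$ is convex and less than $1$ on $[0,1)$, and both $\ell/s$ and $(1-\ell)/(1-s)$ increase. The latter fact and (21) show that $\zeta V'/V$ decreases with $s$. Hence $\mu=\int_0^1V(x\zeta)\,dx/V(\zeta)$ increases with $s$.

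At $\zeta=0,-1,-3$ the quantity $2\sqrt{\ell/s}$ exceeds $1.22$, $1.37$, $1.50$, respectively. At $\zeta=-1,-3,-21/4$ the quantity $\mu$ is below $1.18$, $1.365$, $1.495$, respectively. So $E_{JJ}>0$ on all three intervals. At $\zeta=-21/4$ we have $|f|n^4>0.1307$. Therefore *$\Phi^-_{JJ}>0$ on the edge for $Fn^4\le0.1307$*, a range that extends beyond $F_0^{st}$.

*Positive field.* Put $\kappa=\mu/q$ and $Z=\zeta q^3/[(1-\zeta)(1-q)]$. From (20) and (21),

$$\tfrac{29}4E_{JJ}-f\,\partial_fE_{JJ}=\tfrac3{16}f(1-q)\,\Xi,$$

$$\Xi=25-Z(3-2\kappa+6\kappa^2)+\big[q+3q^2+Z\kappa^2(q-\tfrac94q^2)\big]+\gamma Z^2\kappa^2, \tag{22}$$

where $\gamma=(1-q)(1-\frac94q)/q^2\ge-25/64$. We show that $\Xi>0$.

Both $q=U_2/V$ and $\kappa=W/(\zeta U_2)$ are ratios of positive power series. The ratios of their coefficients are $1/(4j+1)$ and $(4j+1)/(j+1)$, respectively. Hence $q$ decreases from $1$, and $\kappa$ increases from $1$ to $3\sqrt2\pi-12<4/3$. Further,

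$$4q^2f\,\frac{d\ln Z}{df}=Z(4-13q+6q^2)+q^2(3+11q-6q^2), \tag{23}$$

and the right side is strictly convex in $q\in[0,1]$ at fixed $Z>0$. The table gives $(q,\kappa,Z)=(0.7786,\,1.090,\,2.132)$ at $\zeta=1/2$ and $(0.3714,\,1.275,\,1.955)$ at $\zeta=0.96$.

Initially $Z$ decreases from $8/3$. For $Z=8/3$ the right side of (23) vanishes at $q=1$ and is negative at $q=0.77$. So $Z\le8/3$ for $\zeta\le1/2$. For $Z=2.15$ the right side is negative at $q=q(1/2)$. As $q$ decreases it can change sign only once, to positive. An excursion of $Z$ above $2.15$ could therefore not return, and $Z\le2.15$ on $[1/2,\,0.96]$.

We now bound the terms of (22) in three ranges.

- For $\zeta\le1/2$ we have $q\ge0.77$, $\kappa\le1.1$ and $\gamma\ge-0.29$. Thus $\Xi\ge25-21.5-0.04-2.5>0$.
- For $1/2\le\zeta\le0.96$ we have $0.37\le q\le0.78$ and $\kappa\le1.28$. Thus $\Xi\ge25-22.09+0.5-2.97>0$.
- For $\zeta\ge0.96$ we have $q\le3/8$, so the bracket is positive and $\gamma\ge25/36$. Minimizing over $Z$ gives $\Xi\ge25-(3/\kappa-2+6\kappa)^2/(4\gamma)\ge25-24.51>0$.

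So $f^{-29/4}E_{JJ}$ has a negative derivative in $f$, and after integration over $\tau$ so has $F^{-29/4}\Phi^+_{JJ}$ in $F$. The twist is positive in weak fields and tends to $-\infty$ at the boundary. By scaling, *$\Phi^+_{JJ}$ has exactly one zero $n=n_t$ on the edge, and this zero is simple.* The value $Fn_t^4$ is the exception allowed in (B).

### 4.4. Construction of the route

For $m=0$ take a thin strip along the edge, from the weak field region to the boundary. In it $\Phi^-_{JJ}>0$. Near the boundary $\Phi^+_{JJ}$ is large and negative by (5), so it vanishes only on one analytic curve $n=n_t(I_2)$. By Sec. 4.2 this curve is not a line $n=\text{const}$. Hence $dn_t/dI_2\ne0$ in some narrower strip $0<\iota_1<I_2<\iota_2$.

Choose a line $n=n_1$ that crosses the curve inside the narrower strip. Choose $n_2$ with $Fn_2^4$ slightly above $F_0^{st}$, so that the line $n=n_2$ meets the boundary at some $I_2\in(0,\iota_1)$. For $n\le n_1$ use the part of the narrower strip below the curve, and for $n_1\le n\le n_2$ the part above it. Each line $n=\text{const}$ meets the chosen part in an interval of regular points, and (18) holds somewhere in that interval. By compactness, all this persists for small $m>0$.

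Where (18) holds, $\rho(I,F)$ takes rational values nearby. Each line therefore contains a lifting point. Through it passes a curve of lifting points, which is a graph over an open interval of $n$. Finitely many such intervals cover the range from the initial $n$ to $n_2$. We join the corresponding curves by segments, cross the zero of the twist at $n=n_1$ if we started below it, and finish along $n=n_2$. This is the required route.

## 5. CHAOTIC IONIZATION

We now find a true orbit that follows the route. As in the theory of the anti-integrable limit [15], strong stretching of phases allows successive jumps to be prescribed.

An *arc* will mean a connected one-parameter family of orbits. The *spread* of a quantity is its maximum minus its minimum on the arc, with angles continued along the arc. The first arc lies on the initial torus, with $\lambda$ fixed and $\pi/4\le\varphi_1\le3\pi/4$. Every later arc is a part of the preceding one.

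### 5.1. Change of the parabolic action

Put $w=\omega^{7/9}$ and $T_j=|\Phi_{JJ}^{\epsilon_j}(I_j)|$. Suppose that $T_j\ge c\,\omega^{1/5}$ and that on the current arc:

- $J_j$ sweeps an interval of length at least $c\sqrt\omega$;
- $\varphi_j$ has bounded spread;
- $n_j$ has spread $o(T_jw)$.

Choose any window of width $w$ in that interval, and a subarc on which $J_j$ crosses the window without leaving it. By (15), $\varphi_{j+1}$ makes at least $cT_jw/\omega\gg1$ turns. Keep a part on which it crosses $[\pi/4,3\pi/4]$ modulo $2\pi$. Then $J_{j+1}$ sweeps all values within $K\sqrt\omega/2$ of the window.

We call this an *ordinary step*. Such steps traverse a regular segment in $O(\omega^{-1/2})$ periods, while $n$ changes by $O(\omega^{5/6})$.

To repeat them for longer times we must control the spread of $n$. Let $\Delta$ denote the difference between two orbits of the arc, and let $d_j=|\Delta I_j|/\omega+|\Delta\theta_j|$. The map (15), with the derivative bounds on its remainders, gives

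$$|\Delta n_j|/\omega+|\Delta\theta_j^0|\le C(d_{j-1}+\omega^{1/4}d_j), \tag{24}$$

and consequently

$$|\Delta J_j|/\omega\ge cd_j-Cd_{j-1},\qquad |\Delta\varphi_{j+1}|\ge cT_jd_j-Cd_{j-1}. \tag{25}$$

If both values of $\varphi_{j+1}$ lie in one interval where $|\sin\varphi|\ge c$, the second line of (15) gives

$$|\Delta\varphi_{j+1}|\le C\omega^{1/4}(d_j+d_{j+1}). \tag{26}$$

Call the pair *expanding* at step $j$ if $T_jd_j\ge\omega^{-1/30}d_{j-1}$. Then (25) and (26) imply $d_{j+1}\ge cT_j\omega^{-1/4}d_j$. On the route only one of the two twists can be small, so $T_jT_{j+1}\ge c\,\omega^{1/5}$. Hence $T_{j+1}d_{j+1}\ge c\,\omega^{-1/20}d_j$, and the pair remains expanding.

On the first arc $\Delta I=0$ at $t=0$. With $d_0=|\Delta\varphi_1|$, the formula for half of the jump gives $d_0\le C\omega^{1/4}d_1$. So all pairs are expanding from the start. By (24) and (25) the arcs are then *thin*, by which we mean

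$$|\Delta n_j|/\omega+|\Delta\theta_j^0|=o(1)\,\big(1+T_j|\Delta J_j|/\omega\big). \tag{27}$$

On a part of a thin arc where $\varphi_{j+1}$ has bounded spread, $T_j|\Delta J_j|=O(\omega)$. The spreads of $n_j$ and $n_{j+1}$ are then $o(\omega)$, however many steps have been made.

### 5.2. Growth of the principal action

At a positive extremum, center the window on a curve of lifting points with resonance vector $l$. Since $w\ll\omega^{2/3}$, Eq. (17) applies. By thinness, on every bounded interval of $J_j/\omega$ the phases $l\cdot\theta_j$ and $\varphi_{j+1}$ are linear in $J_j/\omega$ up to $o(1)$. Their slopes are nonzero, because $\Lambda\ne0$ and $\Phi^+_{JJ}\ne0$.

We can therefore keep a subarc on which $\mathcal H(l\cdot\theta_j)\ge c$, while $\varphi_{j+1}$ crosses an interval of fixed length where $|\sin\varphi|\ge c$. The window contains at least $c\,\omega^{-2/9}$ disjoint subarcs of this kind. On each of them $J_{j+1}$ sweeps an interval of length $c\sqrt\omega$ within distance $(K+o(1))\sqrt\omega$ of the curve.

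Three ordinary steps bring us back to the curve at the positive extremum $j+4$. In them we choose windows where $\rho$ differs by at least $\omega^{3/5}$ from every fraction with denominator at most $\omega^{-1/10}$. This is possible by (18), since these fractions are at least $\omega^{1/5}$ apart and each window may be shifted by $c\sqrt\omega$. Then (16) holds at the three intermediate extrema.

Each such cycle lasts two periods and raises $N$ by at least $c\,\omega^{4/3}$. A lifting piece of the route is thus traversed in $O(\omega^{-4/3})$ periods.

### 5.3. Passage through the zero of the twist

Let $J_t$ be the exceptional point of the segment. Ordinary steps bring us to $|J-J_t|\approx\omega^{1/5}$. Inside this zone we treat two jumps together.

Choose a window at a negative extremum, and let the next phase $\varphi$ make a full turn. As long as the spread of $n$ is $o(\omega)$, the following phase $\bar\varphi$ and the total change of $J$ are

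$$\bar\varphi=\varphi+\frac\pi2+\frac{2\Phi^+_J}{\omega}+o(1),\qquad K\sqrt\omega\,[\cos\bar\varphi-\cos\varphi+o(1)], \tag{28}$$

where $\Phi_J^+$ is evaluated at a fixed $n$ and at the intermediate $J$. Put $y=(J-J_t)/(K\sqrt\omega)$ for the window.

If $|y|$ exceeds a large constant, $\bar\varphi$ makes a full turn while $\cos\varphi$ stays in $[-\frac34,-\frac12]$. The same holds for $[\frac12,\frac34]$. On the corresponding subarc the bracket in (28) sweeps $[0,1]$ or $[-1,0]$, as we choose.

For bounded $y$,

$$\bar\varphi=\alpha_0+\varphi+\Phi^+_{JJJ}K^2(y-\cos\varphi)^2+o(1),$$

with $\alpha_0$ constant on the arc. Dropping the remainder, the function $\cos\bar\varphi-\cos\varphi$ is nonpositive at $\varphi=0$ and nonnegative at $\varphi=\pi$. Suppose it vanishes at one of these points. At a displacement $x$ from that point it equals $\pm2\sin(x+e/2)\sin(e/2)$, where $e(x)=O(x^2)$ is even and nonzero for small $x\ne0$. It then changes sign there. So in every case it takes both signs. By compactness in $(\alpha_0,y)$, the bracket sweeps a fixed interval $[-c,c]$.

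We can thus advance by $c\sqrt\omega$ per period. Crossing the zone takes $O(\omega^{-3/10})$ periods and adds only $O(\omega^{31/30})=o(\omega)$ to the spread of $n$, as required. Ordinary steps then take us to a fixed distance from $J_t$. They are allowed because at distance $x\ge\omega^{1/5}$ the spread is at most $o(\omega)+Cx\,\omega^{5/6}=o(xw)$. Let $j_0$ be the step reached.

The passage may have folded the arc, so we must restore (27). Measure lengths in the variables $(I_j/\omega,\theta_j)$. Before the zone all pairs were expanding, and (25) bounds the length by $C/\omega$. The quarter period map has derivative $O(\omega^{-1/2})$ and preserves volume, so its inverse has derivative $O(\omega^{-3/2})$. The length at $j_0$ is therefore at most $\omega^{-C/\sqrt\omega}$.

From now on, among the $c\,\omega^{-2/9}$ disjoint admissible subarcs at each step, choose the one that was shortest at $j_0$. A pair that is not expanding at step $j$ has not been expanding since $j_0$. For such a pair

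$$d_j\le\omega^{-C/\sqrt\omega}\,\big(C\omega^{2/9-1/30}\big)^{j-j_0}.$$

Make $C'\omega^{-1/2}$ ordinary steps at constant $J$, with $C'$ large. During them the spread of $n$ is $O(\omega^{5/6})=o(w)$. Afterwards every pair is either expanding or has $d_{j-1},d_j=o(1)$. Hence (27) holds again at all later steps, and Secs. 5.1 and 5.2 carry us to the last segment.

### 5.4. Approach to the barrier

Put $L=|\ln\omega|$ and count $\tau$ from a positive extremum. Suppose $F_c(I)-F\ge c\sqrt\omega$, so that $\delta\asymp F_c-F+\tau^2$.

The function $\xi$ is elliptic, with period $O(L)$ and complementary parameter of order $|h|$. By (8) and (10), $A$, $G$, $G_1$ and their angular derivatives of any fixed order are $O(L^C)$. Each derivative with respect to an action or the field costs a factor $L^C/\delta$, and $B=O(L^C/\delta)$. Also $f_\tau^2\le C\delta$, $\int|f_\tau|\,d\tau/\delta=O(L)$, and $\partial_f\rho$ stays away from zero.

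It follows that $R,R_1=O(L^C)$ and that $|I-I^*|\le\omega|\tau|L^C$ near the extremum. The total variations of $\psi$ and of the amplitudes in (14) are $O(L^C)$. Hence (15) remains valid, with remainders $O(L^C)$ in the angles, $o(\sqrt\omega)$ in $J$ and $O(\omega^{4/3}L^C)$ in $n$.

On the last segment the spread of $n$ is therefore $O(\omega^{5/6}L^C)=o(w)$. By (5),

$$|\Phi^+_{nJ}|\le C|\Phi^+_{JJ}|\le C(F_c-F)^{-1/2}.$$

So ordinary steps of size $\asymp\sqrt\omega$ remain possible. Summing over them, we find that the spread of $\lambda$ stays below $C\omega^{-1/2}w/\omega=C\omega^{-13/18}$.

Let $J_c$ be the end of the segment. We take $J=J_c-K\sqrt\omega/4$ at a positive extremum and $J=J_c$ at the next negative one. In the following half period we keep a subarc on which $J-J_c$ runs from $K\sqrt\omega/4$ to $K\sqrt\omega/2$. Here $I=(n,J)$ stands for the corrected actions at $\tau=-\pi/4$.

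Follow each orbit up to the moment $\tau_1$ at which $F_c(I)-f=\omega^{3/4}$. Then $-\tau_1\asymp\omega^{1/4}$. Since $\int df/\delta=O(L)$, the actions stay within $\omega L^C$ of $I$, and the phase correction is $O(\omega^{-1/4}L^C)$.

Compare the two ends of the arc. For the end with larger $J$, the moment $\tau_1$ comes earlier by at least $c\,\omega^{1/4}$. By (5), its frequency $\Omega_1$ never exceeds that of the other end by more than $C\sqrt\omega$. Since $\Omega_1\ge c/L$, the two values of $\omega^{-1}\int^{\tau_1}\Omega_1d\tau$ differ by at least $c\,\omega^{-3/4}/L$. This dominates the earlier spread $C\omega^{-13/18}$. Hence $\vartheta_1(\tau_1)$ has spread at least $c\,\omega^{-3/4}/L$.

### 5.5. Escape

Let $\xi_s=u_s^2$ be the position of the barrier. From (3) we obtain the exact relation

$$dh/d\tau=\tfrac12f_\tau(\xi_s-\xi)(\xi_s+\eta). \tag{29}$$

After $\tau_1$ we have $f_\tau\asymp\omega^{1/4}$. Inside the well $h$ increases strictly, by at least $c\,\omega^{5/4}$ per oscillation. While $h\le-\omega^2$, near the barrier $dp_u/d\sigma\le-c(|p_u|+\omega)$, so each oscillation lasts a time $O(L)$.

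Initially $|h|\le C\omega^{3/4}$. Thus $h$ reaches $-\omega^2$ after $O(\omega^{-1/2})$ oscillations, during which $\tau$ changes by only $O(\omega^{1/2}L)$. This moment depends continuously on the orbit, and the spread of $\vartheta_1$ at it still exceeds $2\pi$. Therefore some orbit of the arc has $h=-\omega^2$ exactly at its inner turning point.

On its way out this orbit acquires $h\ge c\,\omega^{5/4}$. By (29), it cannot lose more than half of this within a small fixed distance beyond the barrier. Near the barrier $p_u\ge c(\omega^{5/8}+|u-u_s|)$, whereas the barrier moves with speed $O(\omega^{5/4})$. So in a time $O(L)$ the electron is a fixed distance beyond the barrier and moving outwards.

As $\omega\to0$, the further motion converges, along subsequences and on finite time intervals, to an outgoing orbit in the static field $F$. On that orbit $\xi\sim Ft^2$, while $\eta$ is bounded below because $m>0$. Hence $r_\perp=\sqrt{\xi\eta}\ge ct$. The transverse force is $O(t^{-4})$, so $\dot r_\perp$ has a positive limit, and (2) holds after a finite time. The same is then true of our orbit for all small $\omega$.

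Inequality (2) is strict, so it also holds for all nearby points of the initial torus. The whole construction takes $O(\omega^{-4/3})$ periods. This proves (B).

## 6. CONCLUDING REMARKS

Define the threshold as the lowest relative field that ionizes a positive fraction of the initial torus. For interaction times much shorter than $s_0^{-4/3}$ periods, (A) shows that its low frequency limit is at least the lowest static critical field for the given $n$ and $m$. For much longer times, (B) shows that it tends to zero. The nonzero limit and the purely adiabatic ionization found in [4] are thus properties of the one-dimensional model, and for long times they fail even for states arbitrarily close to the one-dimensional orbit. In three dimensions the jumps at the zeros of the field mix the Stark states, and resonances at its extrema raise the principal action.

We have not estimated the ionized fraction, which may be very small, or the frequency below which (B) applies. A rough guide, not used in the proof, is the stretching factor $K|\Phi_{JJ}|/\sqrt\omega$ of the map (15). In weak fields it is of order $F_0^{5/2}s_0^{-1/2}$, which suggests $s_0\ll F_0^5$. This is far below the frequencies of the experiments reviewed in [1], so there is no conflict with their adiabatic interpretation.
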